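\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZZ}{\Z_{\ge 0}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\enc}{\langle\mathrm{enc}\rangle}

\newcommand{\problembox}[3]{%
  \par\medskip\noindent\fbox{\begin{minipage}{0.95\textwidth}
  #1\\ \textbf{Input:} #2\\ \textbf{Task:} #3
  \end{minipage}}\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Cutting and Halving: A Short Proof of the ETH-Tight Bound\\
for Makespan Minimization on Uniform Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rohwedder proved that $n$ jobs can be scheduled with minimum makespan on
$m\le n$ uniform machines in time $p_{\max}^{O(d)}n^{O(1)}$, where the
processing times are integers of size at most $p_{\max}$ and take $d$ different
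values. We give a short, self-contained proof that uses no integer programming.

After guessing one number, we cut the machines into pieces of capacity at most
$2p_{\max}^3$. A dynamic program then solves the resulting instance by
repeatedly halving the set of pieces. The same algorithm handles
high-multiplicity encoding.
\end{abstract}

\section{Introduction}\label{sec:intro}
In scheduling on uniform machines, every machine has a speed, and it finishes
at the time given by its load divided by this speed. The load is the total
processing time, or \emph{size}, of the jobs it receives. We want the last
machine to finish as early as possible.

\problembox{Makespan Minimization on Uniform Machines}
{Job sizes $p_1,\dots,p_n\in\N$ and speeds $s_1,\dots,s_m\in\N$, where $m\le n$.}
{Compute $\sigma\colon\{1,\dots,n\}\to\{1,\dots,m\}$ for which the makespan
$\max_i \sum_{j\in\sigma^{-1}(i)}p_j/s_i$ is smallest.}

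The problem is strongly NP-hard. Its parameterized complexity has been studied
in terms of the largest size $p_{\max}$ and the number $d\le p_{\max}$ of
different sizes. Mnich and Wiese~\cite{MW} gave an FPT algorithm in $p_{\max}$
for equal speeds. For arbitrary speeds, $n$-fold integer programming yields the
running time $p_{\max}^{O(d^2)}n^{O(1)}$~\cite{KK,CEHRW}, and Kouteck\'y and
Zink~\cite{KZ} asked for an exponent linear in $d$. Rohwedder~\cite{Roh}
achieved this. As he notes, a lower bound of Chen, Jansen, and Zhang~\cite{CJZ}
rules out the exponent $O(d^{0.99})$ under the exponential time hypothesis (ETH).

Rohwedder's proof has several layers. It relaxes the problem to an integer
program with congruences and a constraint that reserves jobs of one size, and
gives a procedure that repairs solutions of this program. The program is relaxed
again and rewritten with configuration variables. The result is solved by a
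general algorithm for Multi-Choice Integer Programming, which interleaves
several orderings obtained from the Steinitz Lemma. Other solvers for this last
step are now available. They rely on the support bound of Eisenbrand and
Shmonin~\cite{ES,JKPT}, on the Steinitz Lemma~\cite{GJSZ}, or on the structure of
lexicographically minimal solutions~\cite{JOS}. The applications to scheduling
and knapsack problems in~\cite{JKPT,JOS} keep Rohwedder's modular reduction.

\paragraph{Our contribution.}
We give a simpler proof of the main theorem of~\cite{Roh}.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm for Makespan Minimization on Uniform Machines
with running time $p_{\max}^{O(d)}n^{O(1)}$.
\end{theorem}

Running times count arithmetic operations on numbers of polynomial bit length.
The proof stays within the following problem, which arises when the makespan is
fixed.

\problembox{Packing}
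{Job sizes $p_1,\dots,p_n\in\N$ and capacities $T_1,\dots,T_m\in\ZZ$.}
{Assign the jobs so that every machine $i$ has load at most $T_i$, or report
that this is impossible.}

If such an assignment exists, we say that the jobs \emph{fit} on the machines.
We show that Packing reduces to $p_{\max}$ instances of itself, with the same
jobs and with capacities at most $2p_{\max}^3$. These instances are solved as
follows.

\begin{theorem}\label{thm:small}
Consider a Packing instance with all capacities at most an integer
$Q\ge\max\{2,d\}$. Given the number of jobs of each size and the number of
machines of each capacity, we can decide in time $Q^{O(d)}\log(2m)$ whether the
jobs fit. If they do, we can find an assignment in time $Q^{O(d)}(n+m)$.
\end{theorem}

The proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:cut}
to~\ref{sec:main} and invokes no outside result. It needs no relaxation, no
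repair procedure and no integer programming solver, and it uses neither the
Steinitz Lemma nor a support bound. We do not reprove the general integer
programming results of the papers above.

Two refinements require only a more careful implementation. One is the bound for
high-multiplicity encoding from~\cite{Roh} (Section~\ref{sec:hm}). The other is
the linear dependence on $n$ stated in the proceedings version of~\cite{Roh}
(Appendix~\ref{sec:linear}).

\paragraph{Other related work.}
The bound of Theorem~\ref{thm:main} is also stated in a 2022
preprint~\cite{FGM}. The later papers~\cite{Roh,JKPT} treat the question as
open, and we make no use of that preprint. With $d$ as the only parameter,
high-multiplicity bin packing is in XP by Goemans and Rothvoss~\cite{GR} and is
FPT by recent work of Koana and Kumabe~\cite{KoKu}. For uniform machines in
high-multiplicity encoding, the problem is NP-hard already for constant
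$d$~\cite{KZ}.

\paragraph{Overview of techniques.}
The first step \emph{cuts} machines. This idea is due to Brinkop, Fischer, and
Jansen~\cite{BFJ}. Their pieces have the least common multiple of the job sizes
as capacity, which can be exponential in $d$. They also reach polynomial
capacities, by a proximity argument with $p_{\max}^{O(d^2)}$ guesses. We observe
that pieces of capacity $a\,p_{\max}^2$ suffice for some $a\le p_{\max}$. To
prove this we borrow Rohwedder's argument~\cite{Roh} of choosing a frequent size
$a$, bundling other jobs in groups of $a$, and placing the jobs of size $a$ last.
Here it serves only as an existence proof. The algorithm never forms a bundle,
and no congruence or reservation constraint is passed to the second step.

The second step \emph{halves} the set of machines. Searching only near one half,
one quarter, and so on of the target vector is the method of Jansen and
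Rohwedder~\cite{JR}. It was adapted to several machine types by Jansen, Kahler,
Pirotton, and Tutas~\cite{JKPT}, who use a support bound to extract two identical
halves from a solution. We let the halves carry different jobs. It is then enough
to pair up machines of equal capacity and to choose one sign per pair. The signs
come from the standard linear dependence argument of Beck and Fiala~\cite{BF} and
B\'ar\'any and Grinberg~\cite{BG}, which we include.

\section{Cutting the Machines}\label{sec:cut}
From now on we write $P=p_{\max}$. Fix an instance of Packing, and call machine
$i$ \emph{big} if $T_i>2P^3$.

\subsection{Algorithm}
Let $a\in\{1,\dots,P\}$. From every big machine we cut off new machines of
capacity $aP^2$ until at most $2P^3$ remains. Thus big machine $i$ is replaced by
\begin{equation}\label{eq:cut}
  k_i=\left\lceil\frac{T_i-2P^3}{aP^2}\right\rceil
\end{equation}
machines of capacity $aP^2$ and one machine of capacity $T_i-k_i aP^2$, its
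\emph{stump}. These $k_i+1$ machines are the \emph{pieces} of $i$. The jobs and
all other machines stay as they are. We call the new instance the
\emph{$a$-cut}.

All capacities in the $a$-cut are at most $2P^3$. Every piece has capacity at
least $aP^2$, because a stump has capacity more than $2P^3-aP^2\ge aP^2$.

\subsection{Analysis}
\begin{lemma}\label{lem:cut}
The jobs fit on the original machines if and only if they fit on the machines of
the $a$-cut for some $a\in\{1,\dots,P\}$.
\end{lemma}
\begin{proof}
A solution of any $a$-cut gives a solution of the original instance by merging
the pieces of each big machine.

Conversely, take a solution of the original instance. We only have to move the
jobs of the big machines onto the pieces. Add dummy jobs of size $1$, to be
discarded at the end, until every big machine is exactly full. Let $V$ be the
total capacity of the big machines. All sizes lie in $\{1,\dots,P\}$, so for some
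$a$ the jobs of size $a$ on big machines have total size at least $V/P$. We call
these jobs \emph{fillers} and consider the $a$-cut. On each big machine and for
each size $b\ne a$, group the jobs of size $b$ into \emph{bundles} of $a$ jobs,
with fewer than $a$ jobs left over.

First put the leftover jobs of each big machine $i$ on its stump. They fit, since
their total size is less than $aP^2$. Machine $i$ was exactly full, and the sizes
of bundles and fillers are multiples of $a$. So this total is congruent modulo
$a$ to $T_i$, and hence to the capacity of the stump. Now the free capacity of
every piece is a multiple of $a$, and the total free capacity of the pieces
equals the total size of the unplaced jobs. Placing a bundle or a filler
preserves both properties.

Next place the bundles one at a time. The fillers are still unplaced, so at least
a $1/P$ fraction of the total capacity $V$ is free. Hence some piece has at least
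a $1/P$ fraction of its own capacity free. This is at least $aP$, which is enough
for any bundle.

Finally place the fillers. While one is left, some piece has positive free
capacity. This is a multiple of $a$, so the filler fits there.
\end{proof}

\section{Packing on Small Machines}\label{sec:halve}
We now prove Theorem~\ref{thm:small}. Machines of capacity $0$ can be ignored. We
describe a collection of machines by a vector $\mu\in\ZZ^Q$, where $\mu_t$ counts
the machines of capacity $t$. We describe a collection of jobs by a \emph{job
vector} in $\ZZ^d$, which counts the jobs of each size. Let $F(\mu)$ be the set
of all job vectors that fit on $\mu$. Then
\[
  F(0)=\{0\}\qquad\text{and}\qquad F(\mu+\mu')=F(\mu)+F(\mu'),
\]
where $X+Y=\{x+y: x\in X,\ y\in Y\}$. Given $\mu$ and a job vector $N$, we must
decide whether $N\in F(\mu)$. Throughout, $\|\cdot\|$ is the maximum norm.

\subsection{Algorithm}
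Let $\mu^{(k)}=\lfloor\mu/2^k\rfloor$, rounded in each coordinate, and let
$K\le\log_2(2m)$ be the first index with $\mu^{(K)}=0$. Then
\[
  \mu^{(k)}=\varepsilon^{(k)}+2\mu^{(k+1)}
  \qquad\text{with}\qquad \varepsilon^{(k)}\in\{0,1\}^Q .
\]
At level $k$ we keep only job vectors in the box
\[
  B_k=\bigl\{v\in\Z^d:\ \|v-N/2^k\|\le 2Q^2\bigr\}.
\]
Starting from $S_K=\{0\}\cap B_K$, we compute
\begin{equation}\label{eq:dp}
  S_k=\bigl(F(\varepsilon^{(k)})+S_{k+1}+S_{k+1}\bigr)\cap B_k
  \qquad\text{for } k=K-1,\dots,0 .
\end{equation}
We accept if $N\in S_0$.

\subsection{Analysis}
The boxes lose nothing, because every solution can be split almost evenly.

\begin{lemma}\label{lem:halve}
Let $\varepsilon\in\{0,1\}^Q$, $\nu\in\ZZ^Q$, and $v\in F(\varepsilon+2\nu)$.
Then $v=e+w+w'$ for some $e\in F(\varepsilon)$ and $w,w'\in F(\nu)$ with
\[
  \|w-v/2\|\le Q^2\qquad\text{and}\qquad\|w'-v/2\|\le Q^2 .
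\]
\end{lemma}
\begin{proof}
Fix an assignment of $v$. Set aside $\varepsilon_t$ machines of each capacity
$t$, and let $e$ be the job vector they carry together. Their total capacity is
at most $Q^2$, so $\|e\|\le Q^2$. Group the remaining machines into $h$ pairs,
each consisting of two machines of equal capacity. Let $u_i$ be the difference of
the two job vectors in pair $i$, so that $\|u_i\|\le Q$. Send one machine of each
pair to the left and the other to the right. The two sides carry job vectors
$w,w'\in F(\nu)$ with $w-w'=\sum_i\xi_iu_i$, and we are free to choose the signs
$\xi_i\in\{-1,1\}$.

Among all $\lambda\in[-1,1]^h$ with $\sum_i\lambda_iu_i=0$, such as $\lambda=0$,
take one with the most entries equal to $\pm1$. At most $d$ of its entries lie in
$(-1,1)$. Otherwise the corresponding vectors $u_i$ would be linearly dependent,
and we could move $\lambda$ along this dependence until one more entry reaches
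$\pm1$. Let $\xi_i\in\{-1,1\}$ be nearest to $\lambda_i$. Then
\[
  \|w-w'\|=\Bigl\|\sum_i(\xi_i-\lambda_i)u_i\Bigr\|\le dQ\le Q^2 .
\]
The claim follows from $w-v/2=(w-w'-e)/2$ and $w'-v/2=(w'-w-e)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We show by downward induction that $S_k=F(\mu^{(k)})\cap B_k$. For $k=0$ this
says that the algorithm is correct, since $N\in B_0$.

The case $k=K$ holds by definition. For $k<K$, the inclusion ``$\subseteq$''
follows from~\eqref{eq:dp} and the induction hypothesis. For the other inclusion,
let $v\in F(\mu^{(k)})\cap B_k$, and write $v=e+w+w'$ by Lemma~\ref{lem:halve},
with $e\in F(\varepsilon^{(k)})$ and $w,w'\in F(\mu^{(k+1)})$. Then
\[
  \|w-N/2^{k+1}\|\le\|w-v/2\|+\tfrac12\|v-N/2^k\|\le 2Q^2 ,
\]
and the same holds for $w'$. So $w,w'\in S_{k+1}$ by induction, and $v\in S_k$.

Each box has at most $(4Q^2+1)^d$ points. The set
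$F(\varepsilon^{(k)})\subseteq\{0,\dots,Q^2\}^d$ is computed by adding its at
most $Q$ machines one at a time, trying at most $(Q+1)^d$ job vectors for each
machine. Hence every level of~\eqref{eq:dp} takes time $Q^{O(d)}$ by enumeration.
To find an assignment, store with each computed vector one way in which it was
obtained, and unfold these choices starting from $N$. This visits a binary tree
with fewer than $2^{K+1}\le4m$ nodes and yields the job vector of every machine.
\end{proof}

\section{Main Result}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W=p_1+\dots+p_n\le nP$. A schedule has makespan at most $U$ if and only if
it solves Packing for the capacities $T_i=\min\{\lfloor s_iU\rfloor,W\}$. To test
a value $U$, we form the $a$-cut for every $a\in\{1,\dots,P\}$ and apply
Theorem~\ref{thm:small} with $Q=2P^3$. By Lemma~\ref{lem:cut}, one of these calls
succeeds exactly if makespan at most $U$ is achievable. In that case, merging the
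pieces gives such a schedule. Each $a$-cut has at most $m(W+1)$ machines, so a
test takes time $P^{O(d)}n^{O(1)}$. (If $P=1$, then $d=1$ and $Q^{O(d)}$ is a
constant.)

The optimal makespan $\OPT$ is one of the at most $mW\le n^2P$ numbers $L/s_i$
with $L\in\{1,\dots,W\}$. We test them all and return the schedule for the
smallest one that passes.
\end{proof}

\section{High-Multiplicity Encoding}\label{sec:hm}
Suppose that the input consists of the $d$ sizes, the job vector $N$ in binary,
and the $m$ speeds, and let $\enc$ be its length. The output is now one job
vector per machine. We show that the algorithm can be run in time
$p_{\max}^{O(d)}\enc^{O(1)}$.

To find $\OPT$, we determine for each $i$ by binary search the least
$L\in\{1,\dots,W\}$, if any, for which $U=L/s_i$ passes the test. The smallest of
these values $U$ is $\OPT$. This takes $O(m\log(2W))$ tests. In a test the pieces
are never listed. We obtain the machine vector $\mu$ of each $a$-cut
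from~\eqref{eq:cut} and use only the decision part of Theorem~\ref{thm:small},
which takes time $P^{O(d)}\log(2m(W+1))$.

To obtain a schedule, we unfold the dynamic program level by level, keeping each
vector of $S_k$ once, together with the number of times it occurs. This produces
a table with $P^{O(d)}$ entries that says how many machines of each capacity in
the $a$-cut receive each job vector. Each original machine then makes one pass
through the table, removes as many machines of each capacity as it contributed to
the $a$-cut, and adds up their job vectors. These passes take time $P^{O(d)}m$.

\appendix
\section{Linear Dependence on the Number of Jobs}\label{sec:linear}
A better search for $\OPT$ improves the bound of Theorem~\ref{thm:main} to
$p_{\max}^{O(d)}n$. Let $s=s_1+\dots+s_m$, $U_0=W/s$, and $U_1=(W+mP)/s$. Clearly
$\OPT\ge U_0$. The capacities $\lfloor s_iU_1\rfloor$ sum to more than
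$W+m(P-1)$. If we place the jobs one at a time, some machine therefore always has
free capacity at least $P$, and so $\OPT\le U_1$.

There are at most $m(P+1)$ pairs $(i,L)$ with $L\in\N$ and
$U_0\le L/s_i\le U_1$. Think of them as ordered by $L/s_i$, with ties broken by
$i$. Start from the capacities $T_i=\lceil s_iU_0\rceil-1$, and let each pair
$(i,L)$ increase $T_i$ by one. The pairs with $L/s_i\le\OPT$ produce the
capacities $\lfloor s_i\OPT\rfloor$. Hence the shortest prefix of the order for
which the jobs fit yields an optimal schedule.

We find this prefix by binary search, using linear-time median
selection~\cite{BFPRT} in place of sorting. The number of pairs applied or undone
between consecutive tests decreases geometrically, so it is $O(mP)$ in total. We
maintain the machine vectors of all $P$ cuts, and each pair changes $O(1)$
entries in each of them. The total capacity never exceeds $W+mP\le2nP$. So there
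are $O(\log(2nP))$ tests, each of which takes time $P^{O(d)}\log(2nP)$. Only the
last successful test is unfolded into an assignment, in time $P^{O(d)}n$.

\end{document}
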